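\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\mmfvs}{\mathrm{mmfvs}}
\newcommand{\MM}{\textsc{Max Min FVS}}
\newcommand{\IS}{\textsc{Max Independent Set}}

\begin{document}

\begin{frontmatter}

\title{Maximum Minimal FVS is as (In)approximable as Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dublois, Hanaka, Khosravian Ghadikolaei, Lampis and Melissinos approximated \textsc{Maximum Minimal Feedback Vertex Set} within $O(n^{2/3})$ in polynomial time, and within any ratio $r$ in time $n^{O(n/r^{3/2})}$. We improve both results. We give a deterministic polynomial-time algorithm with ratio $n^{2/3}/2^{\Omega((\log n)^{1/4})}$, and a deterministic $r$-approximation in time $2^{O(n/r^{3/2})}n^{O(1)}$. For growing $r$ the last exponent can be divided further by a power of $\log r$. This answers their two questions on the trade-off.

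These bounds follow from reductions to and from \IS, which identify the lower-order terms of the two problems up to a constant power. A factor $f$ saved in the exponent of the standard trade-off for \IS\ yields a factor $f^{\Omega(1)}$ for our problem, at every ratio above an absolute constant. It yields $\sqrt{f/\log f}$ when $f\le r^{1/6}$. In the other direction, savings transfer with only a constant loss.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{feedback vertex set} (fvs) of a graph is a set of vertices that meets every cycle. \MM\ asks for a largest fvs among those that are minimal under inclusion. Its optimum measures how badly one can do by starting from all vertices and discarding unnecessary ones.

The best known approximation algorithms for this problem are due to Dublois et al.~\cite{DHKLM}. They obtained ratio $O(n^{2/3})$ in polynomial time and showed that ratio $n^{2/3-\epsilon}$ is NP-hard. They also obtained an $r$-approximation in time $n^{O(n/r^{3/2})}$, and showed that the randomized Exponential Time Hypothesis (ETH) excludes time $2^{(n/r^{3/2})^{1-\epsilon}}$. They asked whether time $2^{O(n/r^{3/2})}$ is achievable, and whether poly-logarithmic factors can be removed from the exponent, as Bansal et al.~\cite{BCLNN} did for \IS. Meanwhile, two preprints have announced that the ETH is false~\cite{Claude,OpenAI}. This makes it desirable to describe the complexity of the problem in a way that does not depend on that hypothesis.

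We first improve the algorithms. We show that \MM\ can be approximated deterministically within
\[
 n^{2/3}\big/2^{\Omega((\log n)^{1/4})}
\]
in polynomial time, and within $n^{2/3}/2^{\Omega((\log n)^{1/3})}$ in quasi-polynomial time (Corollary~\ref{cor:poly}). For every $r\ge1$ we obtain an $r$-approximation in time $2^{O(n/r^{3/2})}n^{O(1)}$ (Theorem~\ref{thm:single}). Up to powers of $\log\log r$, the exponent can be divided further by $\sqrt{\log r}$, or by $\log r$ using randomness when $r\le n^{0.49}$ (Corollary~\ref{cor:logs}). Both questions of~\cite{DHKLM} thus have positive answers.

Our main result explains how far such improvements can go. In an $N$-vertex graph, \IS\ has a simple $R$-approximation with running time exponent $O(N/R)$. We show that \MM\ with parameters $(n,r)$ behaves like \IS\ with $N\approx n/r$ and $R\approx\sqrt r$, in the following sense.
\begin{itemize}
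\item If the exponent $N/R$ can be divided by $f$, then the exponent $n/r^{3/2}$ can be divided by $f^{\Omega(1)}$, at every ratio $r$ above an absolute constant. If $f\le r^{1/6}$, it can be divided by $\sqrt{f/\log f}$ (Corollary~\ref{cor:transfer}).
\item If the exponent $n/r^{3/2}$ can be divided by $\lambda$, then the exponent $N/R$ can be divided by $\Omega(\lambda)$, by a randomized algorithm (Theorem~\ref{thm:hard}).
\end{itemize}
In polynomial time, a ratio $N/\phi(N)$ for \IS\ gives a ratio $O(n^{2/3}/\phi(n^{1/4})^{1/3})$ for \MM\ (Theorem~\ref{thm:poly}). Conversely, a ratio $n^{2/3}/\phi(n)^{2/3}$ for \MM\ gives a ratio $O(N/\phi(N))$ for \IS\ (Corollary~\ref{cor:hard}). The explicit bounds above come from inserting known algorithms for \IS\ into these reductions. The reductions leave a constant power undetermined, and we do not close that gap.

The algorithm of~\cite{DHKLM} splits a small fvs into about $\sqrt r$ blocks and searches inside each pair of blocks. Pairs are needed because a vertex of the solution is typically justified by a path that has two ends in the fvs. We search exhaustively for only one of the two ends, in a single and smaller block. Once these ends are fixed, choosing the other ends is a problem of covering many elements with an independent set. We reduce this covering problem to unweighted \IS\ with a small loss.

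\bigskip
\noindent{\bf Related work} The problem goes back to Mishra and Sikdar~\cite{MS}. Work after~\cite{DHKLM} has concentrated on parameterized algorithms. Gaikwad et al.~\cite{GKMST} gave an approximation scheme that is single-exponential in the vertex cover number. Lampis, Melissinos and Vasilakis~\cite{LMV} gave exact algorithms running in time $9.34^kn^{O(1)}$ for solution size $k$ and $\mathrm{tw}^{O(\mathrm{tw})}n^{O(1)}$ for treewidth $\mathrm{tw}$. Using the latter inside the algorithm of~\cite{DHKLM} still leaves a logarithmic factor in the exponent. We know of no earlier improvement of either approximation bound of~\cite{DHKLM}. The analogous trade-off for \textsc{Max Min Vertex Cover} is due to Bonnet, Lampis and Paschos~\cite{BLP}.

For \IS, Feige~\cite{Feige} achieved ratio $O(N(\log\log N)^2/\log^3N)$, and Lovett~\cite{Lovett} recently achieved $N/2^{\Omega((\log N)^{1/3})}$ in quasi-polynomial time. The super-poly-logarithmic savings in Corollary~\ref{cor:poly} rest on Lovett's theorem.

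From~\cite{DHKLM} we borrow the partition of a small fvs into blocks, the counting argument behind Lemma~\ref{lem:ears}, and the outline of the hardness reduction. For small ratios we also use Schuler's width reduction~\cite{Schuler} and a conflict graph in the style of Feige et al.~\cite{FGLSS}.

\section{Preliminaries}

Graphs are simple and logarithms have base $2$. The input is a graph $G=(V,E)$ with $n$ vertices, and $m=\mmfvs(G)$ is the size of its largest minimal fvs. A set of vertices is \emph{acyclic} if it induces a forest. The minimal feedback vertex sets are the complements of the maximal acyclic sets. Each vertex of a minimal fvs has a \emph{private cycle}, which contains no other vertex of that fvs. To \emph{complete} an acyclic set means to extend it greedily to a maximal acyclic set and output the complement.

\begin{definition}
Let $K\subseteq V$. A \emph{$K$-ear} is a path in $G-K$, possibly a single vertex, together with two distinct edges that join its two ends to $K$. The endpoints of these edges in $K$, which may coincide, are its \emph{feet}. Ears are \emph{disjoint} if their paths are vertex-disjoint.
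\end{definition}

\begin{lemma}\label{lem:ears}
If $K$ is acyclic and there are $t$ disjoint $K$-ears, then completing $K$ gives a minimal fvs of size at least $t-|K|$.
\end{lemma}

\begin{proof}
Suppose that $j$ of the paths lie entirely in the maximal acyclic set obtained. An ear has one more edge than its path has vertices. So $K$ and these $j$ ears form a forest in which the number of edges minus the number of vertices is $j-|K|$. Hence $j\le|K|$. Each of the other $t-j$ paths contains a vertex of the fvs.
\end{proof}

An \emph{$(N,R)$-query}, where $R\ge1$, takes a graph $\Gamma$ with at most $N$ vertices and returns an independent set of size at least $\alpha(\Gamma)/R$. It can be answered in time $2^{O(N/R)}N^{O(1)}$ by splitting the vertices into $\lfloor R\rfloor$ almost equal parts and solving each part exactly (see, e.g.,~\cite{CKPW}). The running times of our reductions count a query as one step. Their guarantees depend on the answer to just one query, so the queries may be answered by a randomized algorithm without loss in success probability. Unless stated otherwise, constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute.

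\section{Polynomial Time Approximation Algorithm}

We first describe how an optimal solution interacts with a given small fvs. We then treat the covering problem and combine the two into a reduction to \IS. The reduction is stated for a general running time, since Section~\ref{sec:subexp} uses it too.

\subsection{Combinatorial Tools}\label{sec:tools}

Let $S$ be any fvs of $G$ and let $F=V\setminus S$. Root each tree of $G[F]$. For $J\subseteq S$, let $\nu(J)$ be the maximum number of disjoint $J$-ears whose paths lie in $F$. The first lemma is the usual greedy duality for subtrees of a forest.

\begin{lemma}\label{lem:hit}
Given $J\subseteq S$, one can compute in polynomial time a set $X\subseteq F$ with $|X|\le\nu(J)$ such that every component of $G[F\setminus X]$ sends at most one edge to $J$.
\end{lemma}

\begin{proof}
As long as possible, choose a deepest vertex $x$ whose subtree in the remaining forest sends at least two edges to $J$. Add $x$ to $X$ and delete its subtree. The deleted subtrees are disjoint and each contains the path of a $J$-ear, so $|X|\le\nu(J)$. A component of $G[F\setminus X]$ is either a tree that remains at the end, or the subtree of a child of some $x\in X$ at the time $x$ was chosen. In both cases it sends at most one edge to $J$.
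\end{proof}

A \emph{$J$-leg hanging from} $c\in F$ is a downward path in $G[F]$ that starts at a child of $c$, together with an edge from its last vertex to $J$. The endpoint of this edge in $J$ is its \emph{foot}. Fix the complement $K^*$ of a largest minimal fvs, and let $J^*=K^*\cap S$.

\begin{lemma}\label{lem:structure}
If $|S|\le m/4$, then at least one of the following holds.
\begin{enumerate}
\item[(a)] $\nu(J^*)\ge m/8$.
\item[(b)] There are a set $C^*\subseteq K^*\cap F$ with $|C^*|\le m/8$ and at least $m/2$ $J^*$-legs, each hanging from a vertex of $C^*$, whose paths are pairwise disjoint and avoid $C^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (a) fails, and apply Lemma~\ref{lem:hit} to $J^*$ to get a set $X$ with $|X|<m/8$. There are at least $3m/4$ vertices $x\in F\setminus K^*$. Follow a private cycle of such an $x$ in both directions until it reaches $S$. This gives a $J^*$-ear whose path $P_x$ lies in $F$, contains $x$, and satisfies $P_x\setminus\{x\}\subseteq K^*$. Let $Q_x$ be a subpath of $P_x$ that goes downward from $x$ to an end of $P_x$; it may be $x$ alone. The paths $Q_x$ are pairwise disjoint, because $x$ is the first vertex outside $K^*$ on the way up from any vertex of $Q_x$.

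Discard the at most $|X|$ vertices $x$ for which $Q_x$ meets $X$. For every other $x$, the path $Q_x$ lies in a component $T_x$ of $G[F\setminus X]$ and contains the endpoint of the only edge from $T_x$ to $J^*$. These components are therefore distinct. Next discard the at most $|X|$ vertices $x$ for which $T_x$ contains the parent of a vertex of $X$. At least $m/2$ vertices remain.

Consider a remaining $x$. Since $T_x$ sends only one edge to $J^*$, the path $P_x$ leaves $T_x$, so it contains a vertex $c\in X$ adjacent to $T_x$. By the second discarding step, $c$ is the parent of the root of $T_x$. Since $c\ne x$, we have $c\in K^*$. The path from the root of $T_x$ to the last vertex of $Q_x$ gives a $J^*$-leg hanging from $c$. Thus (b) holds with $C^*=X\cap K^*$.
\end{proof}

The next lemma exploits vertices with many legs. For $c\in F$, let $d_J(c)$ be the number of children of $c$ whose subtree contains a neighbor of $J$.

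\begin{lemma}\label{lem:stars}
Given an acyclic set $J\subseteq S$, one can compute in time $2^{|J|}n^{O(1)}$ a minimal fvs whose size is at least
\[
 \frac12\sum_{c\in C}(d_J(c)-1)-|J|
\]
for every $C\subseteq F$ such that $J\cup C$ is acyclic.
\end{lemma}

\begin{proof}
Ignore the vertices with $d_J(c)\le1$, and give each other $c\in F$ weight $d_J(c)-1$. Split these vertices into two independent sets according to the parity of their depth. In each of the two, we find a set $C$ of maximum weight such that $J\cup C$ is acyclic. It then suffices to turn the heavier of these sets into a solution of size at least its weight minus $|J|$.

To find $C$, discard all vertices with two neighbors in one component of $G[J]$. For each other vertex $c$, let $A_c$ be the set of components of $G[J]$ adjacent to $c$. Vertices with $|A_c|\le1$ lie on no cycle and can all be taken. A set of vertices with $|A_c|\ge2$ is feasible if and only if it can be ordered so that each $A_c$ has at most one element in common with the union of its predecessors. Indeed, in such an order each new vertex joins distinct trees. Conversely, for a feasible set we can contract the components of $G[J]$, root the resulting forest, and order the vertices by depth. In a sequence with this property the union grows at every step and no vertex can be repeated. A heaviest sequence is therefore found by dynamic programming over the at most $2^{|J|}$ possible unions.

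Now consider $c\in C$ and a child $y$ of $c$ whose subtree contains a neighbor of $J$. By parity, $y\notin C$. Walk down from $y$ towards such a neighbor, and stop at the first vertex that has a neighbor in $J$ or a child in $C$. This gives a $(J\cup C)$-ear. Going up from any vertex of its path, the first vertex of $C$ is $c$, and it is reached through $y$. Hence these $\sum_{c\in C}d_J(c)$ ears are disjoint, and Lemma~\ref{lem:ears} applied to $J\cup C$ gives the required size.
\end{proof}

\subsection{Covering with an Independent Set}

Suppose that each vertex $y$ of a graph $\Gamma$ comes with a subset $U_y$ of a universe $U$. A set $I$ of vertices \emph{covers} the elements of $\bigcup_{y\in I}U_y$. A large independent set may cover few elements, because the sets $U_y$ may overlap. We will therefore query only groups of vertices for which we have reserved disjoint subsets in advance.

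\begin{lemma}\label{lem:cover}
Let $\Gamma$ have at most $k$ vertices, where $k\ge1$ is an integer, and let $\mu$ be the maximum number of elements covered by an independent set. Let $\Lambda\ge2$, $L=\log\Lambda+4$ and $\rho\ge8L^2\Lambda$. An independent set covering at least $\mu/(32\rho)$ elements can be found in time $2^{O(kL/(\Lambda\rho))}(k+|U|)^{O(1)}$, using $(N,R)$-queries with
\[
 \frac{k}{8L\Lambda}\le N\le k\qquad\text{and}\qquad \frac NR=\frac{Lk}{\rho}.
\]
\end{lemma}

\begin{proof}
We try all values of $\mu$, so assume that $\mu\ge1$ is known. The bounds on $N$ and $\rho$ ensure that $R\ge1$. For the analysis, fix an optimal independent set $I^*$ and assign each covered element to one vertex of $I^*$ that covers it. Let $a_y$ be the number of elements assigned to $y$. The \emph{value} of a subset of $I^*$ is the sum of its numbers $a_y$. Call $y\in I^*$ \emph{light} if $a_y<\mu/(4k)$, \emph{heavy} if $a_y\ge\Lambda\mu/k$, and \emph{medium} otherwise. The light vertices have value at most $\mu/4$. We run two procedures and return the better result.

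The first procedure handles the case where the heavy vertices have value at least $\mu/4$. Let $q=\lceil\rho\rceil$ and $h=\lceil k/(\Lambda q)\rceil$. Split $V(\Gamma)$ into $q$ parts of size at most $\lceil k/q\rceil\le2\Lambda h$. In each part, try all independent sets of size at most $h$. If $h=1$ this takes polynomial time. Otherwise there are at most $(2e\Lambda)^h=2^{O(kL/(\Lambda\rho))}$ such sets in a part. There are at most $k/\Lambda\le qh$ heavy vertices, so they can be partitioned into at most $2q$ of the sets tried. One of these covers at least $\mu/(8q)\ge\mu/(16\rho)$ elements.

In the remaining case the medium vertices have value at least $\mu/2$. Each of them satisfies $\theta\le a_y<2\theta$ for a power of two $\theta\ge1$ with $\mu/(8k)<\theta<\Lambda\mu/k$. There are at most $L$ such powers, and the second procedure tries each. Consider one for which
\[
 I_\theta=\{y\in I^*:\theta\le a_y<2\theta\}
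\]
has value at least $\mu/(2L)$. Set $N=\lfloor\mu/(8L\theta)\rfloor+1$. The range of $\theta$ gives $k/(8L\Lambda)\le N\le k$.

We place vertices of $\Gamma$ into disjoint groups, built one after another. When a new group is started, all elements are declared free. While the group has fewer than $N$ vertices and some unplaced vertex $y$ has at least $\theta/2$ free elements in $U_y$, we place $y$ in the group and reserve $\lceil\theta/2\rceil$ of these elements for it. Reserved elements are no longer free. We stop after the first group, possibly empty, that ends with fewer than $N$ vertices. There are at most $k/N+1\le2k/N$ groups.

The last group reserves at most $(N-1)\theta\le\mu/(8L)$ elements. At the end, an unplaced vertex $y\in I_\theta$ has fewer than $\theta/2\le a_y/2$ free elements. So more than half of the elements assigned to it are reserved by the last group. The unplaced vertices of $I_\theta$ therefore have value at most $\mu/(4L)$. It follows that the placed ones have value at least $\mu/(4L)$, and that there are at least $\mu/(8L\theta)$ of them. Some group thus contains an independent set of size at least $\mu N/(16L\theta k)$.

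We query the subgraph induced by each group with $R=N\rho/(Lk)$. One answer has at least $\mu/(16\theta\rho)$ vertices. Their reserved sets are disjoint and have size at least $\theta/2$, so they cover at least $\mu/(32\rho)$ elements.
\end{proof}

\subsection{The Reduction to Independent Set}

\begin{theorem}\label{thm:large}
There is a constant $r_0$ with the following property. Given $G$, $r_0\le r\le n$ and $2\le\lambda\le r^{1/12}$, an $O(r)$-approximation for \MM\ can be computed deterministically in time $2^{O(n/(\lambda r^{3/2}))}n^{O(1)}$, using $(N,R)$-queries with
\[
 \frac NR=\Theta\Big(\lambda\log\lambda\cdot\frac n{r^{3/2}}\Big),\qquad
 N=\Omega\Big(\frac n{r\lambda^4}\Big),\qquad
 \Omega\Big(\frac{\sqrt r}{\lambda^5}\Big)\le R\le\sqrt r .
\]
\end{theorem}

\begin{proof}
Compute any minimal fvs $S$. If $|S|>n/r$, return it. Otherwise set
\[
 k=\lceil n/r\rceil,\qquad b=\lceil\lambda\sqrt r\,\rceil,\qquad \rho=\sqrt r/\lambda,\qquad \Lambda=\lambda^3 .
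\]
For large enough $r_0$ we have $b\le r$, $b\rho\le2r$ and $\rho\ge8L^2\Lambda$, where $L=\log\Lambda+4$. Split $S$ into blocks $S_1,\dots,S_b$ of size at most $\lceil k/b\rceil$. For every $i$ and every acyclic $J\subseteq S_i$, produce three solutions.
\begin{enumerate}
\item Complete $J$.
\item Apply Lemma~\ref{lem:stars} to $J$.
\item Compute the set $X$ of Lemma~\ref{lem:hit} for $J$. Let $U$ be the set of components of $G[F\setminus X]$ that send an edge to $J$. Let $\Gamma$ be induced by the vertices of $S\setminus J$ with at most one neighbor in $J$. Let $U_y$ consist of the members of $U$ that contain a neighbor of $y$. Obtain an independent set $I$ from Lemma~\ref{lem:cover}, and complete $J\cup I$.
\end{enumerate}
In Step 3 the set $J\cup I$ is acyclic, because the vertices of $I$ have degree at most one in $G[J\cup I]$. We return the largest of these solutions and $S$. Both $k/b$ and $kL/(\Lambda\rho)$ are $O(n/(\lambda r^{3/2}))$, which gives the running time. The bounds on the queries follow from Lemma~\ref{lem:cover} and $L=\Theta(\log\lambda)$.

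For the ratio we may assume $|S|\le m/4$. We show that some step yields size at least $m/(2^{14}r)-|S|$. Since $S$ is also a candidate, the output then has size at least $m/(2^{15}r)$.

Root the trees of $G[K^*]$, and let $\pi(u)$ be the parent of $u$ in this forest. This rooting is unrelated to that of $G[F]$. When $u$ is a root, conditions such as $v\ne\pi(u)$ and $\pi(u)\notin Z$ are taken to be true. Let $J_i=J^*\cap S_i$. Call a $J^*$-ear with path in $F$ \emph{$i$-good} if its feet can be named $u,v$ so that $u\in J_i$ and $v\ne\pi(u)$. Set $t=m/(8b)$.

\begin{claim}
For some $i$, either Step 2 with $J=J_i$ yields size at least $t-|S|$, or there are at least $t$ disjoint $i$-good ears.
\end{claim}

\begin{proof}
We use Lemma~\ref{lem:structure}. Two vertices cannot be parents of each other, so every $J^*$-ear with path in $F$ is $i$-good for some $i$. This settles case (a).

In case (b), let $D_{c,i}$ count the given legs that hang from $c\in C^*$ and have their foot in $S_i$. Then $d_{J_i}(c)\ge D_{c,i}$. Call the pair $(c,i)$ \emph{occupied} if $D_{c,i}\ge1$.

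If at most $m/4$ pairs are occupied, the sum of $D_{c,i}-1$ over the occupied pairs is at least $m/4$. So for some $i$, the set $C=\{c:D_{c,i}\ge1\}$ satisfies $\sum_{c\in C}(d_{J_i}(c)-1)\ge2t$. As $J_i\cup C\subseteq K^*$ is acyclic, Lemma~\ref{lem:stars} gives the first alternative.

Suppose more than $m/4$ pairs are occupied. Call a leg with foot $u$ \emph{stuck} if all other given legs hanging from the same vertex have foot $\pi(u)$. At most one leg at each $c$ is stuck, since the feet of two stuck legs would be parents of each other. As $|C^*|\le m/8$, at least $m/8$ pairs $(c,i)$ are occupied by a leg that is not stuck. This leg, the vertex $c$ and a suitable second leg form an $i$-good ear. Ears obtained from different vertices $c$ are disjoint, and some $i$ accounts for at least $t$ of these pairs.
\end{proof}

Since $b\le r$, the first alternative suffices. So fix $i$ and a family of at least $t$ disjoint $i$-good ears. If $\nu(J_i)\ge t/64$, then Step 1 with $J=J_i$ suffices by Lemma~\ref{lem:ears}. Assume $\nu(J_i)<t/64$. In particular, fewer than $t/64$ ears of the family have $u=v$.

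Choose a uniformly random subset $Z\subseteq J^*$, and define
\[
 I^*=\{v\in Z:\pi(v)\notin Z\},\qquad
 J=\{u\in J_i\setminus Z:\pi(u)\notin Z\}.
\]
The set $I^*$ is independent and disjoint from $J$. The only possible neighbor in $J$ of a vertex $v\in I^*$ is $\pi(v)$. So $I^*$ is an independent set of the graph $\Gamma$ built for $J$.

Say that an ear \emph{survives} if $u\in J$ and $v\in I^*$. An $i$-good ear with $u\ne v$ survives with probability at least $1/16$, because $v\notin\{u,\pi(u),\pi(v)\}$. Fix $Z$ so that at least $3t/64$ ears survive. The set $X$ computed for $J$ has size at most $\nu(J)\le\nu(J_i)<t/64$, so at least $t/32$ surviving ears avoid $X$. The path of each lies in a member of $U$ and contains the endpoint of its only edge to $J$. These members are thus distinct, and $I^*$ covers them.

By Lemma~\ref{lem:cover}, the set $I$ found in Step 3 covers at least
\[
 \frac{t}{2^{10}\rho}=\frac{m}{2^{13}b\rho}\ge\frac{m}{2^{14}r}
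\]
members of $U$. Each of them contains the path of a $(J\cup I)$-ear. Lemma~\ref{lem:ears} finishes the proof.
\end{proof}

\subsection{Ratios Below $n^{2/3}$}

In what follows, $\phi\ge1$ and $T$ are non-decreasing functions, and $\phi$ is computable in polynomial time.

\begin{theorem}\label{thm:poly}
Suppose that $\phi(N)\le N^{1/20}$ for large $N$, and that \IS\ can be approximated within $N/\phi(N)$ in time $T(N)$. Then \MM\ can be approximated within $O\big(n^{2/3}/\phi(n^{1/4})^{1/3}\big)$ in time $T(n)n^{O(1)}$.
\end{theorem}

\begin{proof}
Let $\psi=\phi(n^{1/4})$. If $\psi$ or $n$ is below a suitable constant, use the $O(n^{2/3})$-approximation of~\cite{DHKLM}. Otherwise apply Theorem~\ref{thm:large} with
\[
 \lambda=\frac{\sqrt\psi}{\log\psi},\qquad r=\Big(\frac{n}{\delta\sqrt\psi}\Big)^{2/3},
\]
where $\delta>0$ is a small constant. Since $\psi\le n^{1/80}$, we have $\sqrt n\le r\le n^{2/3}$ and $2\le\lambda\le r^{1/12}$. The reduction takes polynomial time, because $n/(\lambda r^{3/2})=\delta\log\psi=O(\log n)$.

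Its queries satisfy $n^{1/4}\le N\le n$ and $N/R=O(\delta\psi)$. So $N/R\le\psi\le\phi(N)$ when $\delta$ is small enough. Pad the queried graph to exactly $N$ vertices with universal vertices. This does not change the independence number of a non-empty graph, and the assumed algorithm then answers the query.
\end{proof}

We use the following theorem of Lovett.

\begin{theorem}[{\cite[Theorem 1.1]{Lovett}}]\label{thm:lovett}
There is a constant $c_0>0$ such that, for every integer $1\le t\le c_0(\log N)^{1/3}$, given an $N$-vertex graph with independence number at least $2^{-t}N$, one can deterministically find an independent set of size $2^t$ in time $N^{O(t)}$.
\end{theorem}

\begin{corollary}\label{cor:poly}
\MM\ has a deterministic polynomial-time approximation with ratio $n^{2/3}/2^{\Omega((\log n)^{1/4})}$. Ratio $n^{2/3}/2^{\Omega((\log n)^{1/3})}$ is achievable deterministically in time $n^{O((\log n)^{1/3})}$.
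\end{corollary}

\begin{proof}
Theorem~\ref{thm:lovett} gives ratio $N/2^t$ for \IS, since a single vertex achieves this ratio when its hypothesis fails. Taking the largest admissible $t$ and applying Theorem~\ref{thm:poly} proves the second statement.

For the first we use a standard partitioning step. Let $t=\lfloor(\log N)^{1/4}\rfloor$ and $N'=2^{\lceil(t/c_0)^3\rceil}$. For large $N$ we can split the vertices into parts of size between $N'$ and $2N'$. If the independence number is at least $2^{-t}N$, then some part has an independent set containing a $2^{-t}$ fraction of its vertices. Running Theorem~\ref{thm:lovett} on all parts takes time $N^{O(1)}2^{O(t^4)}=N^{O(1)}$. This gives ratio $N/2^t$ in polynomial time, and Theorem~\ref{thm:poly} applies again.
\end{proof}

\section{Sub-exponential Time Approximation}\label{sec:subexp}

We now turn to the trade-off between time and ratio. Theorem~\ref{thm:large} already answers the questions of~\cite{DHKLM}. A second reduction then removes its restriction that $\lambda$ be small compared with $r$.

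\subsection{Large Ratios}

\begin{theorem}\label{thm:single}
For every $r\ge1$, \MM\ has a deterministic $r$-approximation running in time $2^{O(n/r^{3/2})}n^{O(1)}$.
\end{theorem}

\begin{proof}
If $r$ is below a suitable constant, use exhaustive search. If $r\ge n$, return any minimal fvs. Otherwise apply Theorem~\ref{thm:large} with $\lambda=2$, after dividing $r$ by the constant in its ratio. Each query is answered in time $2^{O(N/R)}n^{O(1)}=2^{O(n/r^{3/2})}n^{O(1)}$.
\end{proof}

Bansal et al.~\cite[Theorem 1 and Appendix A]{BCLNN} answer $(N,R)$-queries in randomized time $2^{\tilde O(N/(R\log^2R)+R\log^2R)}N^{O(1)}$, and in deterministic time $2^{\tilde O(N/(R\log R))}N^{O(1)}$. Here and below, $\tilde O$ hides powers of the double logarithm of the ratio.

\begin{corollary}\label{cor:logs}
For all sufficiently large $r$, \MM\ has a deterministic $r$-approximation running in time $2^{\tilde O(n/(r^{3/2}\sqrt{\log r}))}n^{O(1)}$. If also $r\le n^{0.49}$, it has a randomized one running in time $2^{\tilde O(n/(r^{3/2}\log r))}n^{O(1)}$.
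\end{corollary}

\begin{proof}
Rescale $r$ as before and apply Theorem~\ref{thm:large} with $\lambda=\sqrt{\log r}$ and $\lambda=\log r$, respectively. All queries have $\log R=\Theta(\log r)$ and $N/R=\tilde O(\lambda n/r^{3/2})$. In the randomized case, the term $R\log^2R\le\sqrt r\log^2r$ is $O(n/(r^{3/2}\log r))$.
\end{proof}

\subsection{Small Ratios}

When $r$ is small compared with the desired saving, the blocks of Theorem~\ref{thm:large} are too large to search. We instead let the queries choose entire ears. To keep the number of ears close to $n$, we restrict the edges that they may use. The proof of the next lemma is Schuler's width reduction~\cite{Schuler}, adapted to preserve two neighbors instead of one.

\begin{lemma}\label{lem:lists}
Let $V=S\cup F$ be a partition and $w\ge2$ an integer. In time $2^{O(n\log w/w)}n^{O(1)}$ one can enumerate assignments of a list of at most $w+2$ neighbors in $S$ to each $x\in F$, with the following property. For every $J\subseteq S$ there is an assignment in which the list of each $x$ contains either at least two vertices of $J$ or all neighbors of $x$ in $J$.
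\end{lemma}

\begin{proof}
Fix an order on $V$. We first describe a procedure that knows $J$. Initially all vertices of $S$ are \emph{hidden}. Process the vertices $x\in F$ in order. Let $W$ consist of the first $w$ hidden neighbors of $x$, or all of them if there are fewer. If $|W|=w$ and $|W\cap J|\le1$, \emph{reveal} $W$: record $W\cap J$, mark $W$ as no longer hidden, and repeat with the same $x$. Otherwise, let the list of $x$ be $W$ together with the first two revealed neighbors of $x$ in $J$, or as many as exist. This list has the required property, because $W$ either contains two vertices of $J$ or contains all hidden neighbors of $x$.

There are at most $h=\lfloor n/w\rfloor$ revealing steps. The lists are determined by the number of such steps at each $x$ and by one of $w+1$ outcomes for each step. We enumerate all of these at most $\binom{n+h}{h}(w+1)^h=2^{O(n\log w/w)}$ possibilities.
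\end{proof}

\begin{theorem}\label{thm:small}
Given $G$, $R\ge1$ and an integer $w\ge2$, an $O(R)$-approximation for \MM\ can be computed deterministically in time $2^{O(nR\log w/w)}(nw)^{O(1)}$, using $(O(nw^3),R)$-queries.
\end{theorem}

\begin{proof}
Compute any minimal fvs $S_0$, and also test all sets of at most $2^{11}Rn/w$ vertices. This fits in the time bound. It gives an $O(R)$-approximation unless both $|S_0|$ and $n/w$ are less than $m/(2^{11}R)$, which we assume from now on.

Root the forest $G-S_0$. Repeatedly choose a deepest vertex whose remaining subtree has at least $w$ vertices, and delete this subtree. At most $n/w$ vertices are chosen. Adding them to $S_0$ gives an fvs $S$ with $|S|\le m/(2^{10}R)$ such that every tree of $G[F]$ has fewer than $w$ vertices, where $F=V\setminus S$. We use the notation of Section~\ref{sec:tools} for this $S$.

For each assignment of Lemma~\ref{lem:lists} we build a graph $\Gamma$. Its vertices, called \emph{items}, consist of the following data:
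\begin{itemize}
\item an $S$-ear with path in $F$, such that each foot is on the list of the corresponding end of the path;
\item an acyclic \emph{core}, formed by the feet and, optionally, the highest vertex of the path, provided that this vertex is not an end;
\item a root in each tree induced by the core, which defines a parent for every other core vertex.
\end{itemize}
There are at most $nw$ paths, so there are $O(nw^3)$ items. Two items are adjacent in $\Gamma$ if at least one of the following holds:
\begin{enumerate}
\item[(i)] their paths share a vertex that is not in both cores;
\item[(ii)] they disagree on the parent of a common core vertex, or on whether it has one;
\item[(iii)] an edge of $G$ joins the two cores but is contained in neither.
\end{enumerate}
We query $\Gamma$ with ratio $R$ and complete the union of the cores of the returned items. The output is the largest solution seen. Two claims establish its quality.

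\begin{claim}
The union $K$ of the cores of $t$ independent items is acyclic, and completing it gives size at least $t-|S|$.
\end{claim}

\begin{proof}
By (ii), parents are well defined on $K$. By (iii), every edge of $G[K]$ lies in a core and therefore joins a vertex to its parent. A cycle in $G[K]$ would thus be a cycle of the parent function. But following parents from a vertex stays inside any core containing it and ends at a root. So $K$ is acyclic.

Suppose $j$ of the items have their highest vertex in the core, so that $|K|\le|S|+j$. Each of these items splits at that vertex into two $K$-ears, and each other item is one $K$-ear. By (i), all these paths avoid $K$ and are disjoint. Lemma~\ref{lem:ears} gives size at least $(t+j)-(|S|+j)$.
\end{proof}

\begin{claim}
For some assignment of lists, $\alpha(\Gamma)\ge m/2^9$.
\end{claim}

\begin{proof}
Take the assignment that Lemma~\ref{lem:lists} provides for $J^*$, and apply Lemma~\ref{lem:structure}. In case (a), take at least $m/8$ disjoint $J^*$-ears, with their feet as cores. In case (b), pair up the legs hanging from each $c\in C^*$, leaving at most one unpaired. This gives at least $(m/2-m/8)/2\ge m/8$ ears, and we put the vertex $c$ and the feet into each core. In both cases, Lemma~\ref{lem:lists} lets us change the feet to listed vertices of $J^*$ without changing the paths.

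All cores are now subsets of $K^*$. Root $G[K^*]$, with parent function $\pi$, and let each core inherit this rooting. We obtain at least $m/8$ items, no two of which satisfy (i).

Choose a uniformly random $Z\subseteq K^*$. Keep an item if its core lies in $Z$ and no $\pi$-parent of a core vertex lies in $Z$ outside the core. This prescribes the status of at most six vertices, so it has probability at least $2^{-6}$. For a core vertex $z$ of a kept item, $\pi(z)$ belongs to that core if and only if it belongs to $Z$. This excludes (ii). It also excludes (iii), because an edge between two kept cores has the form $z\pi(z)$ with both ends in $Z$. Hence the kept items are independent, and for some $Z$ there are at least $m/2^9$ of them.
\end{proof}

By the two claims, the output has size at least $m/(2^9R)-|S|\ge m/(2^{10}R)$.
\end{proof}

Together, the two reductions cover the whole range.

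\begin{theorem}\label{thm:all}
There is a constant $c_1$ such that, for all $1\le r\le n$ and $2\le\lambda\le n$, an $O(r)$-approximation for \MM\ can be computed deterministically in time $2^{O(n/(\lambda r^{3/2}))}n^{O(1)}$, using $(N,R)$-queries with $\Omega(\sqrt r/\lambda^5)\le R\le\sqrt r$ and $N/R=O(\lambda^{c_1}n/r^{3/2})$.
\end{theorem}

\begin{proof}
If $r\ge\max\{r_0,\lambda^{12}\}$, use Theorem~\ref{thm:large}. Otherwise use Theorem~\ref{thm:small} with $R=\sqrt r$ and $w=\lceil r^4\lambda^2\rceil$. Then $R\log w/w=O(R/\sqrt w)=O(1/(\lambda r^{3/2}))$ and $N/R=O(r^{13}\lambda^6\cdot n/r^{3/2})$. Since $r=O(\lambda^{12})$ in this case, $c_1=162$ suffices.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $r,f\le n$, with $f$ larger than a suitable constant. Suppose that the $(N,R)$-queries with $N\le nf^{O(1)}/r$ and $\sqrt r/f^{O(1)}\le R\le\sqrt r$ can be answered in time $2^{O(N/(Rf))}n^{O(1)}$. Then \MM\ has an $O(r)$-approximation running in time $2^{O(n/(\lambda r^{3/2}))}n^{O(1)}$ with $\lambda=f^{\Omega(1)}$. If $f\le r^{1/6}$, one can take $\lambda=\sqrt{f/\log f}$.
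\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:all} with $\lambda=f^{1/(c_1+1)}$, or Theorem~\ref{thm:large} with $\lambda=\sqrt{f/\log f}$. In either case the queries satisfy $N/(Rf)=O(n/(\lambda r^{3/2}))$.
\end{proof}

The hypothesis of the next corollary follows from the announced subexponential algorithms for SAT~\cite{Claude,OpenAI}; see~\cite{KPSXZ}. None of our other results depends on these algorithms.

\begin{corollary}\label{cor:eth}
Suppose that \IS\ can be solved exactly in time $O(2^{\delta N})$ for every $\delta>0$. Then there is a constant $r_1$ such that, for every fixed $\epsilon>0$ and all $r\ge r_1$, \MM\ has an $r$-approximation running in time $2^{\epsilon n/r^{3/2}}n^{O(1)}$.
\end{corollary}

\begin{proof}
Rescale $r$ and apply Theorem~\ref{thm:all} with a constant $\lambda$ that is large in terms of $\epsilon$. Splitting a queried graph into $\lfloor R\rfloor$ parts answers the query in time $2^{2\delta N/R}n^{O(1)}$. Choose $\delta$ small in terms of $\epsilon$ and $\lambda$.
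\end{proof}

\section{Hardness of Approximation}

It remains to show that any further saving for \MM\ gives one for \IS. The reductions of~\cite{DHKLM} attach new vertices to pairs of old vertices. An independent set of density $\beta$ then accounts for only about a $\beta^2$ fraction of the new vertices. We attach each new vertex to a random set of about $1/\beta$ old vertices, which avoids this loss.

\begin{theorem}\label{thm:hard}
Let $r\ge1$. There is a randomized reduction, running in time polynomial in $N$ and $r$, that approximates \IS\ on $N$-vertex graphs within $14\sqrt r$ with probability $1-2^{-\Omega(N)}$. It uses at most $N$ calls to an $r$-approximation for \MM, on graphs with between $N$ and $82rN$ vertices.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the input. For each $a\in\{2,\dots,N\}$, build a graph $G$ by adding $M=\lceil80rN\rceil$ pairwise non-adjacent new vertices to $\Gamma$. Join each new vertex to each old vertex independently with probability $1/a$. Let $S$ be an $r$-approximate solution for $G$. The set $J=V(\Gamma)\setminus S$ induces a forest, from which we take an independent set of size at least $|J|/2$. Return the largest set found, or a single vertex if that is larger.

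We may assume $\alpha(\Gamma)\ge2$, and we consider $a=\alpha(\Gamma)$. For $A\subseteq V(\Gamma)$, let $h(A)$ count the new vertices with at least two neighbors in $A$. Fix a maximum independent set $I$. A new vertex has exactly two neighbors in $I$ with probability
\[
 \tfrac12(1-1/a)^{a-1}\ge\frac1{2e}>\frac16 .
\]
By a Chernoff bound, $h(I)\ge M/8$ with probability $1-2^{-\Omega(N)}$. Each vertex counted by $h(I)$ is the path of an $I$-ear, so Lemma~\ref{lem:ears} then gives $\mmfvs(G)\ge M/8-N\ge9rN$. Hence $|S|\ge9N$, and $S$ contains at least $8N$ new vertices. Each of them has a private cycle, so $h(J)\ge8N$.

Now fix $A\subseteq V(\Gamma)$ with $|A|\le a/(7\sqrt r)$. The variable $h(A)$ is binomial with mean at most $M|A|^2/(2a^2)\le N$. Therefore
\[
 \Pr[h(A)\ge8N]\le(e/8)^{8N}\le2^{-8N}.
\]
By a union bound, with probability at least $1-2^{-7N}$ no such set has $h(A)\ge8N$. In that case $|J|>a/(7\sqrt r)$, as required.
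\end{proof}

With $R=14\sqrt r$, the instances of Theorem~\ref{thm:hard} satisfy $n/r^{3/2}=O(N/R)$. An $r$-approximation with exponent $n/(\lambda r^{3/2})$ thus gives an $R$-approximation for \IS\ with exponent $O(N/(\lambda R))$. This is the converse of Corollary~\ref{cor:transfer}. The converse of Theorem~\ref{thm:poly} is as follows.

\begin{corollary}\label{cor:hard}
Let $\phi(N)\le N$. If \MM\ has a polynomial-time approximation with ratio $(n/\phi(n))^{2/3}$, then \IS\ has a randomized polynomial-time approximation with ratio $O(N/\phi(N))$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:hard} with $r=(82N/\phi(N))^2$. For $N\le n\le82rN$ we have $(n/\phi(n))^{2/3}\le(82rN/\phi(N))^{2/3}=r$.
\end{proof}

Khot and Ponnuswami~\cite{KP} showed that, for every $0<\epsilon<1/4$, a polynomial-time ratio of $N/2^{(\log N)^{3/4+\epsilon}}$ for \IS\ would put NP in randomized quasi-polynomial time. By Corollary~\ref{cor:hard}, so would a ratio of $n^{2/3}/2^{(\log n)^{3/4+\epsilon}}$ for \MM. The bound of Corollary~\ref{cor:poly} therefore has the right form, apart from the power of $\log n$. By Theorem~\ref{thm:poly} and Corollary~\ref{cor:hard}, the supremum of the achievable powers in randomized polynomial time is the same for the two problems.

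\section{Conclusions}

Both approximation bounds of~\cite{DHKLM} can be improved, and the possible improvement is determined, up to a constant power, by that for \IS. The natural stronger statement is an equivalence up to constant factors, which we have not proved. A saving of $f$ for \IS\ gives us at best $\sqrt{f/\log f}$, whereas Theorem~\ref{thm:hard} leaves room for $\Omega(f)$. The square root arises because the queries in Theorem~\ref{thm:large} choose only one foot of each ear. It would be interesting to let them choose both, or to find a reduction in the other direction showing that this is impossible. We also leave open whether the equivalence extends to ratios arbitrarily close to $1$.

\end{document}
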